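\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title[The Correspondence Principle for Arbitrary Windows]{The Correspondence Principle for Coorbit Spaces of Operators with Arbitrary Hilbert-Schmidt Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

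\begin{document}

\begin{abstract}
D\"orfler, Luef, McNulty and Skrettingland proved a correspondence principle for coorbit spaces of operators whose window has an integrable reproducing kernel. We show that it holds for every normalised Hilbert-Schmidt window, with the same exponents and weights, when the twisted convolution is summed by Gauss means. This class of windows is optimal. We then study how the reproducing integral converges in the unweighted case. On $L^p$ we find the exact class of windows for which it converges absolutely. On $L^{p,q}$ it converges almost everywhere for all windows, as an improper integral over cubes, precisely when $p,q<\infty$. For finite exponents with $1/p+1/q<1$, a cut-off gives norm convergence for all windows precisely when it is a Fourier multiplier. In particular, on $L^p$ with $2<p<\infty$ cubes cannot be replaced by balls.
\end{abstract}

\maketitle

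\section{Introduction}
Feichtinger's modulation spaces $M^{p,q}_m(\R^d)$ \cite{Fei} consist of the distributions whose Short-Time Fourier Transform (STFT) belongs to a weighted mixed-norm space $L^{p,q}_m(\R^{2d})$. Much of their theory rests on the correspondence principle of coorbit theory \cite{FG}, which describes the range of the STFT by a single convolution equation. In \cite{DLMS}, D\"orfler, Luef, McNulty and Skrettingland carried this over to operators. For Hilbert-Schmidt operators $S,T\in\HS$ they define the operator STFT
\[
\V_ST(z)=S^*\pi(z)^*T,
\]
and, extending it to tempered operators $T\in\mathfrak S'$, they consider the spaces
\[
\M^{p,q}_m(S):=\{T\in\mathfrak S':\V_ST\in L^{p,q}_m(\R^{2d};\HS)\}
\]
with norm $\|\V_ST\|_{L^{p,q}_m}$. We write $\M^{p,q}_m$ when the window is the projection $S_0$ onto the Gaussian. Their main theorem concerns normalised windows which are \emph{admissible}, meaning that $\V_SS\in L^1_v(\R^{2d};\HS)$, or equivalently $S\in\M^1_v$. For such $S$ and $v$-moderate $m$, one has $\M^{p,q}_m(S)=\M^{p,q}_m$, and $\V_S$ maps this space onto the solutions $\Psi\in L^{p,q}_m(\R^{2d};\HS)$ of $\Psi=\Psi\natural\V_SS$. Here the twisted convolution is the Bochner integral
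\begin{equation}\label{bochner}
\Psi\natural\V_SS(z)=\int_{\R^{2d}}K(z,w)\Psi(w)\,dw,\qquad K(z,w):=S^*\pi(z)^*\pi(w)S.
\end{equation}

The role of admissibility has been studied from several sides. Following work of Skrettingland \cite{Skr}, it was shown in \cite{GZ} and \cite{DLMS} that the admissible operators are exactly those giving equivalent norms on all the modulation spaces at once. For a single space and scalar windows, Toft \cite[Proposition 3.1]{Toft} obtained equivalent norms from windows in $M^r_v$ with $r=\min(p,p',q,q')$, and related sharp estimates are due to Cordero and Nicola \cite{CN}. Correspondence principles for non-integrable kernels were developed by Christensen and \'Olafsson \cite{CO} and by Dahlke et al.\ \cite{Dah}. The model case in the latter is a kernel in $\bigcap_{r>1}L^r$, and the kernel is assumed to lie in the K\"othe dual of the function space, so that the convolution still converges absolutely.

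For a general window $S\in\HS$ the kernel is only known to lie in $L^2\cap L^\infty$, and \eqref{bochner} need not converge. For a bounded, rapidly decreasing function $a$ we put $a_R=a(\cdot/R)$ and
\[
P_a\Psi(z):=\int_{\R^{2d}}a(w)K(z,w)\Psi(w)\,dw .
\]
With $\gamma(z)=e^{-\pi|z|^2/2}$ we then define
\begin{equation}\label{gauss}
\Psi\natural\V_SS:=\lim_{R\to\infty}P_{\gamma_R}\Psi,
\end{equation}
whenever the limit exists in the sense of tempered distributions. In the setting of \cite{DLMS} this equals \eqref{bochner}, by Young's inequality and dominated convergence. Our first result therefore contains the correspondence principle of \cite{DLMS}, and removes its admissibility hypothesis.

\begin{theorem}\label{A}
Let $1\le p,q\le\infty$ and let $m$ be a polynomially moderate weight. For every $S\in\HS$ with $\|S\|_{\HS}=1$, the map $T\mapsto\V_ST$ is an isometric isomorphism of Banach spaces
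\begin{equation}\label{corr}
\M^{p,q}_m(S)\cong\{\Psi\in L^{p,q}_m(\R^{2d};\HS):\Psi=\Psi\natural\V_SS\}.
\end{equation}
For $\Psi$ in this space the limit \eqref{gauss} also holds almost everywhere, and in norm if $p,q<\infty$.

Conversely, if $S\neq0$ is a bounded operator such that $\M^{p,q}_m(S)\ne\{0\}$ and \eqref{corr} holds under $\V_S$, then $S\in\HS$ and $\|S\|_{\HS}=1$.
\end{theorem}

The space in \eqref{corr} is non-zero exactly when $S\in\M^{p,q}_{\check m}$, where $\check m(z)=m(-z)$. For $p,q\ge2$ and bounded $m$ this is the case for all the windows in the theorem. The space can depend on $S$ (Remark \ref{depend}), but the dependence disappears if $\Psi$ is measured locally in $L^2$, that is, in a Wiener amalgam space:

\begin{corollary}\label{amalgam}
Let $2\le p,q\le\infty$. For every $S\in\HS$ with $\|S\|_{\HS}=1$, the map $\V_S$ is an isomorphism
\[
\M^{p,q}\cong\{\Psi\in W(L^2,L^{p,q}):\Psi=\Psi\natural\V_SS\}.
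\]
\end{corollary}

We next show that some method of summation is unavoidable. On $L^p$ we find the exact class of windows for which the theorem of \cite{DLMS} holds in its original form.

\begin{theorem}\label{B}
Let $1\le p\le\infty$ and $\|S\|_{\HS}=1$. The following are equivalent:
\begin{enumerate}
\item $\M^p(S)\ne\{0\}$, and for each $\Psi\in\V_S(\M^p(S))$ the Bochner integral \eqref{bochner} exists for at least one $z$.
\item $S\in\M^{\min(p,p')}$.
\item $\M^p(S)=\M^p$, the Bochner integral \eqref{bochner} exists for all $z$ and all $\Psi\in L^p(\R^{2d};\HS)$, and \eqref{corr} holds with this meaning of $\natural$.
\end{enumerate}
\end{theorem}

Outside this class, an ordinary improper integral still suffices, as long as the exponents are finite.

\begin{theorem}\label{C}
Let $1\le p,q\le\infty$.
\begin{enumerate}
\item If $p,q<\infty$, $\|S\|_{\HS}=1$ and $\Psi=\V_ST$ with $T\in\M^{p,q}(S)$, then
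\begin{equation}\label{cubes}
\Psi(z)=\lim_{R\to\infty}\int_{[-R,R]^{2d}}K(z,w)\Psi(w)\,dw
\end{equation}
almost everywhere and in $\Sc'$. Moreover, \eqref{corr} holds for $m=1$ with this limit in $\Sc'$ in place of \eqref{gauss}.
\item If $p=\infty$ or $q=\infty$, there are a normalised rank-one window $S$ and $T\in\M^{p,q}(S)$ for which the integrals in \eqref{cubes} diverge in $\Sc'$ and at every point of a non-empty open set.
\end{enumerate}
\end{theorem}

We finally ask which methods of summation converge in norm. By a \emph{cut-off} we mean a bounded measurable function $a$ with compact support, which is smooth near the origin and has $a(0)=1$.

\begin{theorem}\label{D}
Let $a$ be a cut-off and let $1<p,q<\infty$ satisfy $1/p+1/q<1$. The following are equivalent:
\begin{enumerate}
\item $P_{a_R}\Psi\to\Psi$ in $L^{p,q}(\R^{2d};\HS)$ for every normalised $S\in\HS$ and every $\Psi\in\V_S(\M^{p,q}(S))$.
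\item The same holds for every normalised $S$ of rank one.
\item $a$ is a Fourier multiplier of $L^{p,q}(\R^{2d})$.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds for all $1\le p,q<\infty$.
\end{theorem}

Thus \eqref{cubes} holds in norm for $1<p,q<\infty$. By Fefferman's theorem \cite{Fball}, the same statement with balls in place of cubes is false on $L^p$ for every $2<p<\infty$.

Summability methods were applied to the inversion of the scalar STFT by Feichtinger and Weisz \cite{FW}, and the Carleson-Hunt theorem by Sun \cite{Sun}. Those works recover the signal on $\R^d$, under additional conditions on the window. Here the convergence takes place on phase space and the window is arbitrary. Our main tool is Proposition \ref{key}, which shows that on the range of $\V_S$ the operator $P_a$ is a compression of a Fourier multiplier that does not depend on $S$.

\section{Preliminaries}
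\subsection{Time-Frequency Analysis Basics}
We refer to \cite{Gro} for the facts in this subsection and the next. Points of $\R^{2d}$ are written $z=(x,\omega)$, $w=(y,\eta)$, or $u=(u_1,u_2)$, and $Q=[-\frac12,\frac12)^{2d}$. The time-frequency shifts $\pi(z)f(t)=e^{2\pi i\omega t}f(t-x)$ satisfy
\begin{equation}\label{ccr}
\pi(z)\pi(w)=e^{-2\pi ix\eta}\pi(z+w)=e^{2\pi i[z,w]}\pi(w)\pi(z),
\end{equation}
where $[z,w]=\omega y-x\eta$. The STFT of functions is $V_gf(z)=\ip f{\pi(z)g}$, and Moyal's identity reads $\ip{V_{g_1}f_1}{V_{g_2}f_2}=\ip{f_1}{f_2}\ip{g_2}{g_1}$. The Gaussian $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$ has $|V_{\varphi_0}\varphi_0|=\gamma$.

We write $\hat f$ for the Fourier transform on $\R^d$, and
\[
\wt a(u)=\int_{\R^{2d}}a(w)e^{-2\pi i[u,w]}\,dw
\]
for the symplectic Fourier transform, which is its own inverse. The Zak transform $Zf(x,\omega)=\sum_{k\in\Z^d}f(x-k)e^{2\pi ik\omega}$ is unitary from $L^2(\R^d)$ onto $L^2(Q)$. Its modulus is $\Z^{2d}$-periodic, and for $u\in\R^{2d}$, $\lambda\in\Z^{2d}$,
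\begin{equation}\label{zak}
Z(\pi(u)f)(z)=e^{2\pi iu_2x}Zf(z-u),\qquad Z(\pi(\lambda)f)(z)=e^{2\pi i[\lambda,z]}Zf(z).
\end{equation}

\subsection{Weight Functions and Mixed-Norm Spaces}
A weight $m>0$ is \emph{polynomially moderate} if $m(z+w)\le C(1+|w|)^nm(z)$ for some $C,n$. The norm of $F$ in $L^{p,q}_m$ is obtained by taking the $L^p$ norm of $mF$ in $x$ and then the $L^q$ norm in $\omega$. We omit $m$ if $m=1$, and $q$ if $q=p$. Translations, and convolutions with rapidly decreasing functions, are bounded on these spaces. We call $a$ a \emph{Fourier multiplier} of $L^{p,q}$ if $\|\wt a*F\|_{L^{p,q}}\le C\|F\|_{L^{p,q}}$ for $F\in C_c^\infty(\R^{2d})$. For $p=q$ this is the usual notion.

A norm without subscript is a Hilbert space norm, and for operators it is the $\HS$ norm. If $\Psi$ is a measurable function with values in a Hilbert space, $|\Psi|$ denotes the scalar function $z\mapsto\|\Psi(z)\|$. We call $\Psi$ \emph{tempered} if $(1+|\cdot|)^{-n}|\Psi|$ is integrable for some $n$. We say that $\Psi_j\to\Psi$ in $\Sc'$ if $\int\phi\Psi_j\to\int\phi\Psi$ weakly for all $\phi\in\Sc(\R^{2d})$.

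The amalgam space $W(L^2,L^{p,q})$ consists of the $\HS$-valued $\Psi$ for which $z\mapsto\|\Psi\|_{L^2(z+Q)}$ lies in $L^{p,q}$. For $p=q$ an equivalent norm is the $l^p$ norm of $(\|\Psi\|_{L^2(\lambda+Q)})_{\lambda\in\Z^{2d}}$. All these spaces consist of tempered functions, and norm convergence implies convergence in $\Sc'$.

\subsection{Spaces of Operators}
We use the notation $(f\otimes g)\xi=\ip\xi gf$, so that $S_0=\varphi_0\otimes\varphi_0$. The space $\mathfrak S'$ consists of the continuous operators $\Sc(\R^d)\to\Sc'(\R^d)$, with weak convergence. For $\phi\in\Sc(\R^{2d})$ the operator
\[
L_\phi=\int_{\R^{2d}}\phi(z)\pi(z)^*\,dz
\]
has a Schwartz kernel, so $L_\phi$ and $L_\phi^*$ map $\Sc'$ into $\Sc$. By Moyal's identity,
\begin{equation}\label{rankone}
L_\phi=h\otimes\psi\quad\text{when}\quad\phi(w)=\ip{\pi(w)h}\psi,\quad h,\psi\in\Sc(\R^d).
\end{equation}
For $T\in\mathfrak S'$ put $N_T(z)=\|T^*\pi(z)\varphi_0\|_{L^2}\in[0,\infty]$. Since $\V_{S_0}T(z)=\varphi_0\otimes T^*\pi(z)\varphi_0$, the space $\M^{p,q}_m$ of \cite{DLMS} is given by the norm $\|N_T\|_{L^{p,q}_m}$. For bounded $T$, Moyal's identity gives $\int N_T^2=\|T\|_{\HS}^2\in[0,\infty]$. The inversion formula for the STFT gives, for $\psi\in\Sc$,
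\begin{equation}\label{sub}
\|T^*\psi\|\le\int_{\R^{2d}}|V_{\varphi_0}\psi(w)|N_T(w)\,dw,\qquad\text{and so}\qquad N_T\le N_T*\gamma .
\end{equation}
By Young's inequality it follows that $\M^{p,q}\subset\M^{r,s}$ when $p\le r$ and $q\le s$.

\subsection{Partial Fourier Integrals}
Let $D_R(u)=\prod_{j=1}^k\frac{\sin2\pi Ru^j}{\pi u^j}$, where $u^1,\dots,u^k$ are the coordinates of $u\in\R^k$, and let $\mathcal C_kF=\sup_{R>0}|D_R*F|$.

\begin{theorem}\label{carleson}
Let $\mathcal H$ be a separable Hilbert space and $F\in L^2(\R^k;\mathcal H)$. Then $\|\mathcal C_kF\|_{L^2}\le C_k\|F\|_{L^2}$, and $D_R*F\to F$ almost everywhere.
\end{theorem}

For scalar $F$ and $k=1$ this is the Carleson-Hunt theorem \cite{Car,Hunt,KT}. For $k>1$ see \cite{Fpoly,Sjo}: one splits the spectrum of $F$ according to which coordinate has the largest modulus, and on each piece $D_R$ acts in one variable. The vector-valued case follows by expanding in an orthonormal basis.

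\section{An Operator STFT for Arbitrary Windows}
For a general window the product $S^*\pi(z)^*T$ has no pointwise meaning. As in the scalar case, it can be defined as a distribution in $z$.

\begin{definition}\label{def}
Let $S$ be bounded on $L^2(\R^d)$, let $T\in\mathfrak S'$, and let $\Psi:\R^{2d}\to\HS$ be tempered. We write $\V_ST=\Psi$ if
\[
\int_{\R^{2d}}\phi(z)\ip{\Psi(z)\xi}e\,dz=\ip{L_\phi T\xi}{Se}=\ip{T\xi}{L_\phi^*Se}
\]
for all $\phi\in\Sc(\R^{2d})$, $\xi\in\Sc(\R^d)$ and $e\in L^2(\R^d)$.
\end{definition}

This determines $\Psi$ almost everywhere. It agrees with $S^*\pi(z)^*T$ if $T$ is bounded and one of $S,T$ is Hilbert-Schmidt. It also agrees with the definition in \cite{DLMS}, since there $Se\in M^1_v$ and the integral defining $L_\phi^*Se$ converges in $M^1_v$.

We begin with an operator version of the classical formula for the Fourier transform of a product of STFTs, see \cite[Lemma 2.1]{CG}.

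\begin{lemma}\label{product}
Let $\V_ST=\Psi$. For $h,\psi,\xi\in\Sc(\R^d)$ and $u\in\R^{2d}$,
\begin{equation}\label{prod}
\int_{\R^{2d}}e^{2\pi i[u,w]}\ip{\pi(w)h}\psi\,\Psi(w)\xi\,dw=\ip{\pi(u)T\xi}\psi\,S^*\pi(u)^*h .
\end{equation}
Moreover, with $\Psi_z(w)=\ip{\pi(w)\varphi_0}{\pi(z)\varphi_0}\Psi(w)$,
\begin{align}
\|\wt{\Psi_z}(u)\|&=N_S(u)N_T(z+u)\le(|\Psi|*\gamma)(z),\label{lower}\\
(|\Psi|^2*\gamma^2)(z)&=\int_{\R^{2d}}N_S(u)^2N_T(z+u)^2\,du.\label{planch}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ccr}, the scalar factor in the integrand of \eqref{prod} is $\phi(w)=\ip{\pi(w)\pi(u)^*h}{\pi(u)^*\psi}$. Hence \eqref{prod} follows from \eqref{rankone} and Definition \ref{def}. Taking $h=\varphi_0$, $\psi=\pi(z)\varphi_0$ and replacing $u$ by $-u$ gives the equality in \eqref{lower}. Since $|\Psi_z|=\gamma(z-\cdot)|\Psi|$, the inequality is the $L^1$--$L^\infty$ bound for the Fourier transform, and \eqref{planch} is Plancherel's theorem.
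\end{proof}

\begin{proposition}\label{basic}
Let $S\ne0$ be bounded.
\begin{enumerate}
\item $\V_S$ is injective. If $\V_ST_j\to\Psi$ in $\Sc'$ and $\Psi$ is tempered, then $T_j$ converges to some $T\in\mathfrak S'$, and $\V_ST=\Psi$.
\item $\M^{p,q}_m(S)$ is a Banach space, continuously embedded in $\M^{p,q}_m$.
\item $\M^{p,q}_m(S)\ne\{0\}$ if and only if $S_0\in\M^{p,q}_m(S)$, if and only if $S\in\M^{p,q}_{\check m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $h\in\Sc$ with $S^*h\neq0$. Formula \eqref{prod} with $u=0$ recovers $\ip{T\xi}\psi$ from $\V_ST$, which gives injectivity. It also shows that $\ip{T_j\xi}\psi$ converges for all $\xi,\psi\in\Sc$. By the Banach-Steinhaus theorem the limit defines some $T\in\mathfrak S'$. As $L_\phi^*Se\in\Sc$, we may pass to the limit in Definition \ref{def}.

(2) By (1), the image of $\M^{p,q}_m(S)$ is closed in $L^{p,q}_m(\R^{2d};\HS)$. The embedding follows from \eqref{lower} on fixing $u$ with $N_S(u)\ne0$.

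(3) The last two conditions agree because $|\V_SS_0|(z)=N_S(-z)$, and they imply the first. Conversely, let $0\ne T\in\M^{p,q}_m(S)$ and fix $z_0$ with $N_T(z_0)\ne0$. Then \eqref{lower} gives $N_S(-u)\lesssim(|\V_ST|*\gamma)(z_0+u)$, so $S\in\M^{p,q}_{\check m}$.
\end{proof}

In the scalar case, the upper bound in the next result is contained in \cite[Theorem 1.1]{CN} when $p=q$.

\begin{proposition}\label{local}
Let $0\ne S\in\HS$ and $2\le p,q\le\infty$. Then $T\in\M^{p,q}$ if and only if $\V_ST$ is a function in $W(L^2,L^{p,q})$, and the two norms are equivalent.
\end{proposition}

\begin{proof}
Let $T\in\M^{p,q}\subset\M^\infty$. If $S$ is a finite sum $\sum g_i\otimes e_i$ with $g_i\in\Sc$, then $\V_ST(z)=\sum e_i\otimes T^*\pi(z)g_i$ is a bounded function by \eqref{sub}. In general, choose such finite sums $S_j\to S$ in $\HS$. By \eqref{planch},
\[
\|\V_{S_j}T-\V_{S_l}T\|_{W(L^2,L^\infty)}\lesssim\|S_j-S_l\|\,\|N_T\|_{L^\infty},
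\]
and the limit $\Psi$ of this Cauchy sequence satisfies Definition \ref{def} for $S$. Since $\|\Psi\|_{L^2(z+Q)}^2\lesssim(|\Psi|^2*\gamma^2)(z)$, formula \eqref{planch} and Minkowski's inequality in $L^{p/2,q/2}$ give $\|\Psi\|_{W(L^2,L^{p,q})}\lesssim\|S\|\,\|T\|_{\M^{p,q}}$. The converse follows from \eqref{lower} and the bound
\[
(|\Psi|*\gamma)(z)\lesssim\int_{\R^{2d}}\gamma(z-w)^{1/2}\,\|\Psi\|_{L^2(w+Q)}\,dw.\qedhere
\]
\end{proof}

\section{Reproducing Kernel Structure}
\subsection{Toeplitz Operators as Compressed Fourier Multipliers}
For integrable $\Phi$ let $\V_S^*\Phi=\int\pi(w)S\Phi(w)\,dw\in\HS$. If $\Psi$ is tempered, then
\begin{equation}\label{toeplitz}
P_a\Psi=\V_S\V_S^*(a\Psi),
\end{equation}
so on the range of $\V_S$ the operator $P_a$ is the Toeplitz operator with symbol $a$. We show that on this range $K$ can be exchanged for the scalar kernel
\[
\kappa(z,w)=\ip{\pi(z)^*S}{\pi(w)^*S}_{\HS}.
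\]
The first step, \eqref{spreading} below, is a form of Werner's convolution theorem \cite{Wer}. Factoring a positive definite kernel through vector-valued functions, as in \eqref{compress}, is a device which goes back to Herz \cite{Herz}.

\begin{proposition}\label{key}
Let $S\in\HS$, $\V_ST=\Psi$ and $a\in\Sc(\R^{2d})$. Then for every $z$,
\begin{equation}\label{keyid}
P_a\Psi(z)=\int_{\R^{2d}}\wt a(z-w)\kappa(z,w)\Psi(w)\,dw.
\end{equation}
If $\|S\|=1$, there are a separable Hilbert space $\mathcal H$ and a strongly continuous family of isometries $J(z):\HS\to\mathcal H$, depending only on $S$, such that with $F(w)=J(w)\Psi(w)$,
\begin{equation}\label{compress}
P_a\Psi(z)=J(z)^*(\wt a*F)(z),\qquad|P_a\Psi-\Psi|\le|\wt a*F-F|.
\end{equation}
\end{proposition}

\begin{proof}
Pair \eqref{prod} with $e\in L^2$, multiply by $\wt a(u)$ and integrate in $u$. For $B=h\otimes e$ the result is
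\[
\int a(w)\ip{\pi(w)B\Psi(w)\xi}\psi\,dw=\int\wt a(u)\ip B{\pi(u)S}_{\HS}\ip{\pi(u)T\xi}\psi\,du .
\]
Both sides are bounded linear functionals of $B\in\HS$, because $a\Psi$ is integrable and $\ip{\pi(u)T\xi}\psi$ grows at most polynomially. The operators $h\otimes e$ span a dense subspace, so we may take $B=S$:
\begin{equation}\label{spreading}
\ip{\V_S^*(a\Psi)\xi}\psi=\int\wt a(u)\ip S{\pi(u)S}_{\HS}\ip{\pi(u)T\xi}\psi\,du .
\end{equation}
Now let $\psi=L_\phi^*Se$. By \eqref{toeplitz} the left side becomes $\int\phi(z)\ip{P_a\Psi(z)\xi}e\,dz$. By \eqref{ccr} we have $\pi(z)^*\pi(u)=c(z,u)\pi(z-u)^*$ with $c(z,u)=e^{-2\pi iu_1(\omega-u_2)}$. Definition \ref{def}, applied to the test function $\phi(\cdot+u)c(\cdot+u,u)$, therefore gives
\[
\ip{\pi(u)T\xi}{L_\phi^*Se}=\int\phi(z)c(z,u)\ip{\Psi(z-u)\xi}e\,dz .
\]
Since $c(z,u)\ip S{\pi(u)S}_{\HS}=\kappa(z,z-u)$, Fubini's theorem yields \eqref{keyid} for almost all $z$. Both sides are continuous, so it holds for all $z$.

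Next let $(B_j)$ be an orthonormal basis of $\HS$, put $\mathcal H=l^2(\mathbb N;\HS)$, and define $J(z)A=(\ip{B_j}{\pi(z)^*S}_{\HS}\,A)_j$. Parseval's identity gives $J(z)^*J(w)=\kappa(z,w)I$, and $\kappa(z,z)=1$. Hence $J(z)$ is an isometry, $\Psi(z)=J(z)^*F(z)$, and \eqref{compress} follows from \eqref{keyid}.
\end{proof}

\subsection{The Correspondence Principle}
We can now describe the range of $\V_S$ without reference to any particular norm.

\begin{proposition}\label{range}
Let $\|S\|=1$ and let $\Psi$ be tempered. Then $\Psi=\V_ST$ for some $T\in\mathfrak S'$ if and only if $\Psi=\Psi\natural\V_SS$. In this case $P_{\gamma_R}\Psi\to\Psi$ almost everywhere. The convergence also holds in $L^{p,q}_m$ if $\Psi$ belongs to that space and $p,q<\infty$.
\end{proposition}

\begin{proof}
If $P_{\gamma_R}\Psi\to\Psi$ in $\Sc'$, then $\Psi=\V_ST$ by \eqref{toeplitz} and Proposition \ref{basic}(1).

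Conversely, let $\Psi=\V_ST$ and take $F$ from Proposition \ref{key}, so that $|F|=|\Psi|$. The functions $\wt{\gamma_R}=R^{2d}\wt\gamma(R\,\cdot)$ form a Gaussian approximate identity. Hence $\wt{\gamma_R}*F\to F$ at every Lebesgue point of $F$, and in the norm of every space $L^{p,q}_m(\R^{2d};\mathcal H)$ with $p,q<\infty$ which contains $F$. By \eqref{compress}, $P_{\gamma_R}\Psi\to\Psi$ in the same senses. Since $\Psi$ is tempered, this applies to $p=q=1$ and $m=(1+|\cdot|)^{-n}$ for large $n$, which gives convergence in $\Sc'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{amalgam}]
The first part of the theorem follows from Propositions \ref{range} and \ref{basic}, and the corollary from Propositions \ref{range} and \ref{local}.

For the converse, Proposition \ref{basic}(3) shows that $S_0\in\M^{p,q}_m(S)$. With $\Psi=\V_SS_0$ we thus have $P_{\gamma_R}\Psi\to\Psi$ in $\Sc'$. By \eqref{toeplitz} and Proposition \ref{basic}(1), $\V_S^*(\gamma_R\Psi)\to S_0$ in $\mathfrak S'$. Monotone convergence now gives
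\[
1=\lim_{R\to\infty}\ip{\V_S^*(\gamma_R\Psi)\varphi_0}{\varphi_0}=\lim_{R\to\infty}\int\gamma_R(w)N_S(-w)^2\,dw=\|S\|_{\HS}^2.\qedhere
\]
\end{proof}

\section{Absolute Convergence}
We first need an operator version of a scalar estimate from \cite{Toft,CN}.

\begin{lemma}\label{toft}
Let $1\le p\le\infty$ and $r=\min(p,p')$. For $S\in\M^r$ and $T\in\M^p$ we have $\|\V_ST\|_{L^p}\lesssim\|S\|_{\M^r}\|T\|_{\M^p}$.
\end{lemma}

\begin{proof}
We have $S\in\M^2=\HS$ and $T\in\M^\infty$, so $\Psi=\V_ST$ is a function by Proposition \ref{local}. If $p\ge2$, the Hausdorff-Young inequality for Hilbert space valued functions and \eqref{lower} give
\[
\|\gamma(z-\cdot)\Psi\|_{L^p}\le\|N_S\,N_T(z+\cdot)\|_{L^{p'}} .
\]
Take the $L^p$ norm in $z$ and use Minkowski's inequality, which applies as $p\ge p'$.

If $p<2$, put $N^\#(z)=\sup_{z+Q}N$. By \eqref{sub}, $N_T(z)\lesssim(N_T*\gamma^{1/2})(z')$ for $z-z'$ in any fixed bounded set. So the $L^p$ norm of $N_T^\#$ and the $l^p$ norm of its restriction to $\Z^{2d}$ are $\lesssim\|T\|_{\M^p}$, and likewise for $S$. H\"older's inequality and \eqref{planch} give
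\[
(|\Psi|^p*\gamma^{2p})(z)\lesssim(|\Psi|^2*\gamma^2)(z)^{p/2}\le\sum_{\lambda\in\Z^{2d}}N_S^\#(\lambda)^pN_T^\#(z+\lambda)^p,
\]
and it remains to integrate in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (3) implies (1). Assume (2), and let $r=\min(p,p')$. Lemma \ref{toft} and Proposition \ref{basic}(2) give $\M^p(S)=\M^p$. The lemma with exponent $r$ and $T=S$ gives $\V_SS\in L^r\cap L^\infty\subset L^{p'}$. Since $\|K(z,w)\|=|\V_SS|(z-w)$, the integral $\int\|K(z,w)\Psi(w)\|\,dw$ is bounded in $z$ for each $\Psi\in L^p$. By dominated convergence \eqref{bochner} and \eqref{gauss} agree, and (3) follows from Theorem \ref{A}.

Assume (1). If $p\le2$, then (2) follows from Proposition \ref{basic}(3), so let $p>2$. Take any $0\le b_0\in L^p(\R^{2d})$ and put $b=b_0*e^{-|\cdot|}$. Then $b\in L^p\cap L^\infty$ and $b(w+u)\ge e^{-|u|}b(w)$. Let $T$ be the square root of the bounded positive localisation operator $\int b(u)^2\,\pi(u)\varphi_0\otimes\pi(u)\varphi_0\,du$. For $B\in\HS$,
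\begin{equation}\label{BT}
\|B^*\pi(w)^*T\|^2=\int b(w+u)^2N_B(u)^2\,du .
\end{equation}
Taking $B=S$ and using Young's inequality in $L^{p/2}$, we see that $\Psi=\V_ST$ lies in $L^p$.

Fix $u_0$ with $h:=SS^*\pi(u_0)\varphi_0\ne0$, and put $H(w)=\|S^*\pi(w)h\|$. We apply \eqref{BT} with $B^*=S^*\pi(z)^*\pi(w)SS^*$. By \eqref{sub} and the Cauchy-Schwarz inequality,
\begin{align*}
\|K(z,w)\Psi(w)\|^2&\ge b(w)^2\int e^{-2|u|}N_B(u)^2\,du\\
&\gtrsim b(w)^2N_B(u_0)^2=b(w)^2H(w-z)^2 .
\end{align*}
By (1), $\int b(w)H(w-z)\,dw<\infty$ for some $z$, and hence $\int bH<\infty$. Finally $H=|\V_{h\otimes\varphi_0}S|$, so \eqref{lower} for the window $h\otimes\varphi_0$ gives $N_S\lesssim H*e^{-|\cdot|}$. Thus $\int b_0N_S\lesssim\int bH<\infty$. As $b_0$ was arbitrary, $N_S\in L^{p'}$.
\end{proof}

\section{Improper Integrals}
In this section $\chi$ is the indicator function of $[-1,1]^{2d}$. The integral in \eqref{cubes} is $P_{\chi_R}\Psi(z)$, and $\wt{\chi_R}=D_R$.

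\subsection{The Case of Finite Exponents}
The function $\V_ST$ is locally square integrable even when $p$ or $q$ equals $1$. This allows us to use the $L^2$ theory in the whole range.

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $r=\max(p,q,2)<\infty$, so that $T\in\M^{p,q}\subset\M^r$. Take $F$ from Proposition \ref{key}, and put $F_\lambda=1_{\lambda+Q}F$ and $\beta_\lambda=\|F_\lambda\|_{L^2}$. By Proposition \ref{local}, $\beta\in l^r(\Z^{2d})$. The function $\theta(u)=\prod_{j=1}^{2d}(1+|u^j|)^{-1}$ belongs to $l^{r'}(\Z^{2d})$, so
\begin{equation}\label{theta}
\sup_{\mu\in\Z^{2d}}\sum_{\lambda\in\Z^{2d}}\theta(\mu-\lambda)\beta_\lambda<\infty .
\end{equation}
Let $\rho_\eps\ge0$ be a standard mollifier, and apply \eqref{compress} to $a=\chi_R*\rho_\eps$. Then $|\wt a|\le|D_R|\le C_R\theta$. By \eqref{theta} and dominated convergence we may let $\eps\to0$, so \eqref{compress} holds for $a=\chi_R$.

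We claim that
\begin{equation}\label{offdiag}
\|\mathcal C_{2d}F_\lambda\|_{L^2(\mu+Q)}\lesssim\theta(\mu-\lambda)\beta_\lambda .
\end{equation}
Write $z=(z',z'')$, where $z'$ collects the $k$ coordinates with $|\mu^j-\lambda^j|\le1$. In each remaining coordinate, $|z^j-w^j|\ge(1+|\mu^j-\lambda^j|)/3$ for $z\in\mu+Q$ and $w\in\lambda+Q$. Estimating the corresponding factors of $D_R$ by $|z^j-w^j|^{-1}$, we obtain
\[
\mathcal C_{2d}F_\lambda(z)\lesssim\theta(\mu-\lambda)\int\mathcal C_k\big(F_\lambda(\cdot,w'')\big)(z')\,dw'',\qquad z\in\mu+Q,
\]
where $\mathcal C_0$ is read as the norm. Minkowski's inequality, Theorem \ref{carleson} in $z'$ and the Cauchy-Schwarz inequality in $w''$ give \eqref{offdiag}.

Now write $F=\sum_{|\lambda|\le n}F_\lambda+G_n$. The first term is in $L^2$, so Theorem \ref{carleson} applies to it. For $n>|\mu|$ it follows that $\limsup_R|D_R*F-F|\le\mathcal C_{2d}G_n$ almost everywhere on $\mu+Q$. By \eqref{theta} and \eqref{offdiag}, the right side tends to $0$ in $L^2(\mu+Q)$ as $n\to\infty$. Hence $P_{\chi_R}\Psi\to\Psi$ almost everywhere, by \eqref{compress}. The same estimates show that the majorant $\mathcal C_{2d}F$ is tempered, which gives convergence in $\Sc'$.

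Conversely, any $\Psi\in L^{p,q}$ with $P_{\chi_R}\Psi\to\Psi$ in $\Sc'$ lies in the range of $\V_S$, by \eqref{toeplitz} and Proposition \ref{basic}(1).
\end{proof}

\subsection{The Case of an Infinite Exponent}
For $S=g\otimes\varphi_0$ and $T=f\otimes\varphi_0$ we have $\V_ST=V_gf\cdot S_0$ and $K(z,w)=\ip{\pi(w)g}{\pi(z)g}S_0$. We drop the factor $S_0$ and work with scalar functions. The normalisation of $g$ does not affect divergence. The example is built so that the edge of the cube acts on $f$ like the Riesz projection, which is unbounded on $L^\infty$.

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $d=1$ until the last step. Fix $g_0\in\Sc(\R)$ of norm one, with $\hat g_0$ supported in $[-1,1]$ and non-zero on $(-1,1)$. For $z\in Q$ put $h_z=\pi(z)g_0$ and $b(z)=\overline{\hat h_z(0)}$. Then $b$ is smooth and bounded away from zero on $Q$.

For $\tau\ge1$ let $g^\tau=\tau^{-1/2}g_0(\cdot/\tau)$, and for $f\in L^\infty(\R)$ put
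\[
B_\tau(f,z)=\int_{\R\times[0,\infty)}V_{g^\tau}f(w)\overline{V_{g^\tau}h_z(w)}\,dw .
\]
There is $C_\tau\ge1$ such that, for all $f$ and $z$,
\begin{equation}\label{Ctau}
\|V_{g^\tau}f\|_{L^\infty}+\|V_{g^\tau}f\cdot V_{g^\tau}h_z\|_{L^1}\le C_\tau\|f\|_{L^\infty}.
\end{equation}
For $f\in\Sc$, Plancherel's theorem in the time variable shows that, as $\tau\to\infty$,
\[
B_\tau(f,z)=\int_\R\hat f(\xi)\overline{\hat h_z(\xi)}\Big(\int_{-\infty}^{\tau\xi}|\hat g_0|^2\Big)d\xi\longrightarrow B_\infty(f,z):=\int_0^\infty\hat f\,\overline{\hat h_z},
\]
uniformly on $Q$. Also $\|V_{g^\tau}f\|_{L^\infty}\le\|f\|_{L^1}\|g^\tau\|_{L^\infty}\to0$.

\emph{Step 1: the function $f$.} We choose $f_j\in\Sc$ with spectrum in $[-1,1]$ and $\tau_j\ge1$ by induction on $j\geq1$. Write $\tau_0=1$, $g_j=g^{\tau_j}$ and $s_j=f_1+\dots+f_j$, with $s_0=0$. Given the choices up to $j-1$, set
\[
A_j=\sum_{l=0}^{j-1}C_{\tau_l}+\sup_{z\in Q}|B_\infty(s_{j-1},z)|\ge1 .
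\]
We require of $f_j$, with $\mu_j=\int_0^\infty\hat f_j$, that
\[
\|f_j\|_{L^\infty}\le2^{-j}/A_j,\qquad|\mu_j|\ge8^jA_j,\qquad\sup_{z\in Q}|B_\infty(f_j,z)-\mu_jb(z)|\le1 .
\]
The first two conditions can be met with $\hat f_j\in C_c^\infty$, because $1_{(0,\infty)}$ is not the Fourier transform of a finite measure. They are unchanged when $f_j$ is replaced by $f_j(\eps\,\cdot)$, and for small $\eps$ this gives the third condition and the condition on the spectrum. We then take $\tau_j$ so large that $\|V_{g_j}s_j\|_{L^\infty}\le1$ and $|B_{\tau_j}(s_j,z)-B_\infty(s_j,z)|\le1$ on $Q$.

Put $f=\sum_{j\ge1}f_j$. Then $\|f\|_{L^\infty}\le1$ and $C_{\tau_j}\|f-s_j\|_{L^\infty}\le1$. By \eqref{Ctau}, $\|V_{g_j}f\|_{L^\infty}\le2$ for all $j\ge0$, and
\begin{equation}\label{large}
|B_{\tau_j}(f,z)-\mu_jb(z)|\le3+A_j\qquad(j\ge1,\ z\in Q).
\end{equation}

\emph{Step 2: the window.} Let $R_0=0$. Choose $R_j\ge2R_{j-1}+10$ so large that restricting the integral $B_{\tau_j}(f,z)$ to $[-R_j,R_j]\times[0,2R_j]$ changes it by at most $1$, for all $z\in Q$. Put
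\[
e_j=\pi(0,R_j)g_j,\qquad g=\sum_{j\ge0}2^{-j}e_j\in L^2(\R).
\]
The function $V_{e_j}f(y,\eta)$ is bounded by $2$ and vanishes unless $|\eta+R_j|\le2$. So the series $\Psi=\sum2^{-j}V_{e_j}f$ converges uniformly, it equals $V_gf$ in the sense of Definition \ref{def}, and $|\Psi(y,\eta)|\le H(\eta)$ for some $H\in L^1\cap L^\infty$. In particular $\Psi\in L^{\infty,q}$ for all $q$.

\emph{Step 3: divergence.} For $z\in Q$ we expand
\[
P_{\chi_R}\Psi(z)=\sum_{i,j,l\ge0}2^{-i-j-l}\int_{[-R,R]^2}V_{e_j}f(w)\ip{\pi(w)e_i}{\pi(z)e_l}\,dw .
\]
The integrand vanishes unless $|\eta+R_j|\le2$ and $|\eta+R_i-\omega-R_l|\le2$, which forces $|R_i-R_j-R_l|<5$. By the growth of $(R_j)$, either $j=0$ and $i=l$, or $l=0$ and $i=j\ge1$. Since $\|V_{g_i}g_i\|_{L^1}=\|V_{g_0}g_0\|_{L^1}$, the terms of the first kind have a sum which is bounded uniformly in $R$ and $z$. The terms of the second kind are
\[
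4^{-j}\int_{[-R,R]\times[R_j-R,R_j+R]}V_{g_j}f(w)\overline{V_{g_j}h_z(w)}\,dw,\qquad j\ge1 .
\]
Take $R=R_n$. The terms with $j>n$ vanish, and those with $j<n$ add up to at most $A_n$ in modulus, by \eqref{Ctau}. For $j=n$ we use \eqref{large} and the choice of $R_n$. Uniformly on $Q$ this gives
\[
P_{\chi_{R_n}}\Psi(z)=4^{-n}\mu_nb(z)+O(A_n)=4^{-n}\mu_n\big(b(z)+O(2^{-n})\big).
\]
Since $4^{-n}|\mu_n|\ge2^n$, the sequence diverges at every point of $Q$, and in $\Sc'$.

\emph{Step 4: the other cases.} The Fourier transform conjugates $\pi(x,\omega)$ to $e^{2\pi ix\omega}\pi(\omega,-x)$, and this rotation preserves the squares $[-R,R]^2$. Hence $\hat f,\hat g$ give an example in $L^{p,\infty}$ for all $p$. For $d>1$, take the tensor product of both functions with the Gaussian on $\R^{d-1}$. The integrals over cubes then factorise, and the new factor converges locally uniformly to $V_{\varphi_0}\varphi_0$, which has no zeros.
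\end{proof}

\section{Norm Convergence and Fourier Multipliers}
Proposition \ref{key} bounds the operators $P_a$ by a Fourier multiplier on $\R^{2d}$. To reverse this bound we must realise arbitrary functions of $2d$ variables using signals of only $d$ variables. The Zak transform does this in a scaling limit.

\subsection{A Scaling Limit of the STFT}
Let $1\le p,q<\infty$. For $E\in L^2(\R^{2d})$ define $U_RE\in L^2(\R^d)$ by
\[
Z(U_RE)(z)=R^dE(Rz),\qquad z\in Q .
\]
The map $U_R$ is a linear contraction. If $F\in C_c^\infty(\R^{2d})$ and $R$ is large, then $U_RF\in\Sc(\R^d)$, as one sees by computing the Fourier coefficients in $\omega$.

For $\zeta\in\R^{2d}$, let $\lambda_R(\zeta)\in\Z^{2d}$ be determined by $R\zeta\in\lambda_R(\zeta)+Q$. To a function $\Phi$ on $\R^{2d}$ we associate the function
\[
\Phi^{[R]}(s,\zeta)=1_{RQ}(s)\,|\Phi(\lambda_R(\zeta)+s/R)|
\]
on $\R^{4d}$. Let $Y$ be the mixed-norm space on $\R^{4d}$ obtained by taking the $L^p$ norm in $(s_1,\zeta_1)$ and then the $L^q$ norm in $(s_2,\zeta_2)$. A change of variables gives $\|\Phi^{[R]}\|_Y=\|\Phi\|_{L^{p,q}}$. Finally we put
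\[
\Gamma(E,G)(s,\zeta)=\Big|\int_{\R^{2d}}E(t)\overline{G(t-s)}e^{-2\pi i[\zeta,t]}\,dt\Big|,
\]
and write $A^g_af=\int a(w)V_gf(w)\pi(w)g\,dw$ for the localisation operator.

\begin{lemma}\label{scaling}
Let $F,G\in C_c^\infty(\R^{2d})$, $E,a\in L^2(\R^{2d})$ and $h\in\Sc(\R^d)$. As $R\to\infty$:
\begin{enumerate}
\item $|V_hU_RF(z)|\le C_nR^{-d}(1+|z|/R)^{-n}$ for every $n$, and hence
\[\|V_hU_RF\|_{L^{p,q}}\lesssim R^{d(1/p+1/q-1)}.\]
\item $(V_{U_RG}U_RE)^{[R]}\to\Gamma(E,G)$ pointwise, and
\[\|V_{U_RG}U_RF\|_{L^{p,q}}\to\|\Gamma(F,G)\|_Y.\]
\item $A^h_{a_R}U_RF-\|h\|^2U_R(\wt a*F)\to0$ in $L^2(\R^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\lambda\in\Z^{2d}$ and $u\in Q$, unitarity of $Z$ and \eqref{zak} give
\[
|V_hU_RF(\lambda+u)|=R^{-d}\Big|\int F(t)\,\overline{Z(\pi(u)h)(t/R)}\,e^{-2\pi i[\lambda/R,t]}\,dt\Big| .
\]
All derivatives of $Z(\pi(u)h)$ are bounded on $Q$, uniformly in $u\in Q$. Integration by parts gives the estimate.

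(2) In the same way, for $s$ in a bounded set and $R$ large,
\[
(V_{U_RG}U_RE)^{[R]}(s,\zeta)=\Big|\int E(t)\overline{G(t-s)}\,e^{-2\pi is_2t_1/R^2}e^{-2\pi i[\lambda_R(\zeta)/R,t]}\,dt\Big| .
\]
Since $\lambda_R(\zeta)/R\to\zeta$, this converges to $\Gamma(E,G)(s,\zeta)$. Now let $E=F$, with $F$ and $G$ supported in $[-c,c]^{2d}$, and let $R>\max(8c,1)$. If $s\in RQ$ lies outside $[-2c,2c]^{2d}$, the functions $Z(U_RF)$ and $Z(U_RG)(\cdot-s/R)$ have disjoint supports, so the left side vanishes. For $s\in[-2c,2c]^{2d}$ the formula applies, and integration by parts bounds it by $C_n(1+|\zeta|)^{-n}$. Dominated convergence gives convergence in $Y$.

(3) Suppose first that $a\in\Sc$. By \eqref{spreading} for operators of rank one,
\[
A^h_{a_R}U_RF=\int\wt a(u)\ip h{\pi(u/R)h}\,\pi(u/R)U_RF\,du .
\]
For fixed $u$ we have $\ip h{\pi(u/R)h}\to\|h\|^2$, and $\pi(u/R)U_RF-U_R(F(\cdot-u))\to0$ in $L^2$ by \eqref{zak}. So the claim follows by dominated convergence. For general $a$, part (1) gives
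\[
\|A^h_{a_R}U_RF\|\le\|h\|\,\|a_R\|_{L^2}\|V_hU_RF\|_{L^\infty}\lesssim\|a\|_{L^2}
\]
uniformly in large $R$, and also $\|\wt a*F\|\le\|a\|_{L^2}\|F\|_{L^1}$. The claim follows by density.
\end{proof}

\subsection{Characterisation of the Cut-offs}

\begin{proof}[Proof of Theorem \ref{D}]
$(3)\Rightarrow(1)$. Here we only assume $1\le p,q<\infty$. Let $a_{R,\eps}=a_R*\rho_\eps\in C_c^\infty$. Multiplier norms are invariant under dilations and translations, so convolution with $\wt{a_{R,\eps}}$ is bounded on $L^{p,q}$ uniformly in $R$ and $\eps$. By the Khintchine-Kahane inequalities it has a uniform bound $C$ on $L^{p,q}(\R^{2d};\mathcal H)$ as well.

Take $F$ from Proposition \ref{key}. Let $F_0$ be a function with values in a finite-dimensional subspace of $\mathcal H$ and $\wt{F_0}\in C_c^\infty$. Such functions are dense in $L^{p,q}(\R^{2d};\mathcal H)$. By \eqref{compress},
\[
\|P_{a_{R,\eps}}\Psi-\Psi\|_{L^{p,q}}\le(C+1)\|F-F_0\|_{L^{p,q}}+\|\wt{a_{R,\eps}}*F_0-F_0\|_{L^{p,q}} .
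\]
Let $\eps\to0$ and then $R\to\infty$. As $a$ is smooth near $0$, we have $(a_{R,\eps}-1)\wt{F_0}\to0$ in $C_c^\infty$, so the last term tends to zero. On the left, $P_{a_{R,\eps}}\Psi\to P_{a_R}\Psi$ pointwise as $\eps\to0$. Fatou's lemma gives
\[
\limsup_{R\to\infty}\|P_{a_R}\Psi-\Psi\|_{L^{p,q}}\le(C+1)\|F-F_0\|_{L^{p,q}},
\]
which is arbitrarily small.

The implication $(1)\Rightarrow(2)$ is trivial. We prove $(2)\Rightarrow(3)$ in three steps.

\emph{Step 1: a uniform bound on a ball of windows.} Fix a normalised $S$ of rank one. The sets
\[
\{T\in\M^{p,q}(S):\|P_{a_R}\V_ST\|_{L^{p,q}}\le n\text{ for all }R\ge n\},\qquad n\in\mathbb N,
\]
are absolutely convex, and closed by Fatou's lemma. By (2) they cover the Banach space $\M^{p,q}(S)$, so by Baire's theorem one of them contains a ball around $0$.

Let $\mathcal G$ be the Banach space $L^2\cap M^{p,q}$, in which $\Sc$ is dense. For $f\in\Sc$ the map $g\mapsto V_gf$ is continuous from $\mathcal G$ to $L^{p,q}$. For $S=g\otimes\varphi_0$ we have $P_a(V_gf)=V_gA^g_af$. By the previous paragraph and homogeneity, $\mathcal G$ is the union of the sets
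\[
\mathcal G_n=\{g\in\mathcal G:\|V_gA^g_{a_R}f\|_{L^{p,q}}\le n\|V_gf\|_{L^{p,q}}\text{ for all }f\in\Sc,\ R\ge n\}.
\]
Moyal's identity gives
\begin{equation}\label{lip}
\|A^g_{a_R}f-A^{g'}_{a_R}f\|\le\|a\|_{L^\infty}(\|g\|+\|g'\|)\,\|g-g'\|\,\|f\|,
\end{equation}
so each $\mathcal G_n$ is closed, again by Fatou's lemma. By Baire's theorem, some $\mathcal G_n$ contains a ball of $\mathcal G$ whose centre $h$ lies in $\Sc\setminus\{0\}$.

\emph{Step 2: passing to the limit.} Fix $F,G\in C_c^\infty(\R^{2d})$ with $\|G\|=1$. Put $E=\wt a*F$, which is continuous and square integrable, and
\[
g_R=h+\eps U_RG,\qquad f_R=U_RF,\qquad k_R=A^{g_R}_{a_R}f_R .
\]
Since $1/p+1/q<1$, Lemma \ref{scaling}(1) shows that $U_RG\to0$ in $M^{p,q}$ and $V_hf_R\to0$ in $L^{p,q}$. So for each small $\eps>0$ we have $g_R\in\mathcal G_n$ for large $R$, and Lemma \ref{scaling}(2) gives
\begin{equation}\label{upper}
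\limsup_{R\to\infty}\|V_{g_R}k_R\|_{L^{p,q}}\le n\eps\|\Gamma(F,G)\|_Y .
\end{equation}
By Lemma \ref{scaling}(3) and \eqref{lip}, $k_R=\|h\|^2U_RE+r_R$, where $\limsup_R\|r_R\|\le C\eps$ and $C$ does not depend on $\eps$. Hence, pointwise,
\begin{equation}\label{pointwise}
\eps\|h\|^2(V_{U_RG}U_RE)^{[R]}\le(V_{g_R}k_R)^{[R]}+\eps\|r_R\|+(V_hk_R)^{[R]} .
\end{equation}
Let $\Omega\subset\R^{4d}$ be a cube. The $k_R$ are bounded in $L^2$ and $(\pi(\lambda)h)_{\lambda\in\Z^{2d}}$ is a Bessel sequence, so
\[
\int_\Omega\big((V_hk_R)^{[R]}\big)^2\lesssim R^{-2d}\sup_u\sum_{\lambda\in\Z^{2d}}|V_hk_R(\lambda+u)|^2\lesssim R^{-2d}.
\]
The functions $(V_hk_R)^{[R]}$ are also uniformly bounded. As $p,q<\infty$, it follows that $1_\Omega(V_hk_R)^{[R]}\to0$ in $Y$.

We multiply \eqref{pointwise} by $1_\Omega/\eps$, take norms in $Y$ and let $R\to\infty$. Lemma \ref{scaling}(2), Fatou's lemma and \eqref{upper} give
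\[
\|h\|^2\|1_\Omega\Gamma(E,G)\|_Y\le n\|\Gamma(F,G)\|_Y+C\eps\|1_\Omega\|_Y .
\]
Letting $\eps\to0$ and then exhausting $\R^{4d}$ by cubes, we obtain
\begin{equation}\label{limit}
\|h\|^2\|\Gamma(\wt a*F,G)\|_Y\le n\|\Gamma(F,G)\|_Y .
\end{equation}
By homogeneity this holds for all $F,G\in C_c^\infty(\R^{2d})$.

\emph{Step 3: concentrating $G$.} Fix a real $G\ne0$ and put $G_\delta=\delta^{-2d}G(\cdot/\delta)$. For continuous $E$ we have, as $\delta\to0$,
\[
\Gamma(E,G_\delta)(s,\zeta/\delta)=\Big|\int E(s+\delta t)G(t)e^{-2\pi i[\zeta,t]}\,dt\Big|\longrightarrow|E(s)|\,|\wt G(\zeta)| .
\]
For $E=F$ these functions vanish for $s$ outside a fixed compact set and decay rapidly in $\zeta$, uniformly in $\delta\le1$, so they converge in $Y$. Apply \eqref{limit} to $G_\delta$. The substitution $\zeta\mapsto\zeta/\delta$ multiplies both sides by the same factor, so Fatou's lemma gives
\[
\|h\|^2\,\|\wt a*F\|_{L^{p,q}}\|\wt G\|_{L^{p,q}}\le n\|F\|_{L^{p,q}}\|\wt G\|_{L^{p,q}} .
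\]
Thus $a$ is a Fourier multiplier of $L^{p,q}$.
\end{proof}

The indicator function of a cube is a Fourier multiplier of $L^{p,q}$ for $1<p,q<\infty$, because the Hilbert transform in each coordinate is bounded there \cite{BCP}. In dimension at least two, the indicator function of a ball is not a Fourier multiplier of $L^p$ for $p\ne2$ \cite{Fball}. We therefore have:

\begin{corollary}
For $1<p,q<\infty$ the limit \eqref{cubes} holds in the norm of $L^{p,q}(\R^{2d};\HS)$. For each $2<p<\infty$ there are a normalised rank-one $S$ and $\Psi\in\V_S(\M^p(S))$ such that $\int_{|w|\le R}K(\cdot,w)\Psi(w)\,dw$ does not converge to $\Psi$ in $L^p(\R^{2d};\HS)$.
\end{corollary}

\begin{remark}
For $p=q$ the restriction $p>2$ in Theorem \ref{D} is sharp, since for $1\le p\le2$ every cut-off satisfies (1). Indeed, if $\M^p(S)\ne\{0\}$ then $S\in\M^p$. For bounded $\Phi,\Theta$ with compact support,
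\[
\int\ip{\V_{S_0}\V_S^*\Phi}\Theta_{\HS}=\int\ip\Phi{\V_S\V_{S_0}^*\Theta}_{\HS},\qquad N_{\V_{S_0}^*\Theta}\le|\Theta|*\gamma .
\]
Lemma \ref{toft} with exponent $p'$ thus gives $\|\V_S^*\Phi\|_{\M^p}\lesssim\|\Phi\|_{L^p}$. With exponent $p$ it then gives $\|\Phi\natural\V_SS\|_{L^p}\lesssim\|\Phi\|_{L^p}$. This extends to all $\Phi\in L^p$ because $\V_SS\in L^{p'}$, and we apply it to $\Phi=(a_R-1)\Psi$.
\end{remark}

\begin{remark}\label{depend}
If $p,q<\infty$ and $1/p+1/q<1$, there is a rank-one window with $\{0\}\ne\M^{p,q}(S)\ne\M^{p,q}$. Otherwise the open mapping theorem and the uniform boundedness principle would give $\|V_gf\|_{L^{p,q}}\lesssim\|g\|_{\mathcal G}\|f\|_{M^{p,q}}$ for $g\in\mathcal G$ and $f\in\Sc$. For $g=f=U_RF$ with $F\neq0$, this contradicts parts (1) and (2) of Lemma \ref{scaling}.
\end{remark}

\section{Final Remarks}
Admissibility has two uses in \cite{DLMS}: it makes all the coorbit spaces independent of the window, and it makes the reproducing integral converge absolutely. Theorem \ref{A} shows that the correspondence principle needs neither. The reason is Proposition \ref{key}, which turns the reproducing formula into Fourier inversion on phase space. Theorem \ref{D} shows that, in its range of exponents, this reduction loses nothing when all windows are considered together.

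Theorem \ref{A} covers all exponents and weights considered in \cite{DLMS}, whereas our finer results on convergence are unweighted. We have not determined the windows giving absolute convergence when $p\ne q$, nor the cut-offs giving norm convergence when $p\ne q$ and $1/p+1/q\ge1$. Also, the equation $\Psi=\Psi\natural\V_SS$ is understood in $\Sc'$. Its solutions satisfy it almost everywhere, but for a general window we do not claim that almost everywhere convergence alone places $\Psi$ in the range of $\V_S$.

\end{document}
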